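\documentclass[twocolumn,final]{autart}
\usepackage{enumerate}
\usepackage{apalike}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tp}{^\mathsf{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\begin{frontmatter}

\title{Global Observability of Keplerian Orbits from Line-of-Sight Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
Angles-only navigation, orbit determination, global observability, Kepler's equation
\end{keyword}

\begin{abstract}
We determine exactly when the inertial direction from one satellite to another fixes both Keplerian orbits. Existing observability analyses are local, and give either sufficient conditions or examples of degenerate geometries. We prove that any arc of measurements determines both orbits, up to one explicit symmetry, unless the satellites are at equal distances from the central body at all times. In that case we list all the solutions. For bounded orbits, the same condition is necessary and sufficient for the observability Gramian to be singular. If the orbit of the observer is known, there is no exceptional case. We also characterize the collision-free constellations whose measurements admit infinitely many solutions. The main tool is an algebraic independence theorem for the solutions of different Kepler equations.
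\end{abstract}

\end{frontmatter}

\section{Introduction}

The recovery of an orbit from measured directions goes back to Laplace and Gauss, and it has become a practical concern for spacecraft that navigate with a camera, see for example \cite{Yim2004}, \cite{Woffinden2009}, \cite{Ardaens2019} and \cite{Zhou2026}. A camera gives no range, so the first question is whether directions contain enough information. For the classical methods based on three observations the answer can be negative, since several admissible orbits may fit the data (see \cite{Charlier1910} and \cite{Gronchi2009}). With linearized relative dynamics, even a complete arc of directions leaves the scale of the relative orbit free \cite{Woffinden2009}.

The missing scale can be supplied by a maneuver or by a camera offset \cite{Geller2014}. It may also be supplied by the nonlinearity of gravity. For an observer on a known orbit, \cite{Kaufman2016} uses Lie derivatives to obtain sufficient conditions for local observability, and numerical methods that exploit the nonlinearity are given in \cite{Ardaens2019} and \cite{Zhou2026}.

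A more demanding problem is \emph{autonomous} orbit determination, where neither orbit is known. It was studied in \cite{Markley1984} and \cite{Psiaki1999} with the full relative position as the output, and configurations with equal altitude histories already appear there as exceptions. The case of direction measurements was considered in \cite{Yim2004}. Unobservable two-spacecraft geometries, and the benefit of additional spacecraft, were investigated in \cite{Hu2020} and \cite{Hu2021}. More recently, \cite{Zhou2023} exhibited eight special configurations in which the observability matrix loses rank, thereby correcting earlier claims of observability.

These results leave two questions open. A list of degenerate examples does not show that there are no others, and a rank test cannot exclude a distant solution with the same measurements. To our knowledge, neither question has been answered for the exact two-body model.

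In this paper we answer both. We call two motions \emph{isoradial} if their distances from the central body agree at all times. We show that 1) the line of sight determines a non-isoradial pair up to the symmetry $(r_0,r_1)\mapsto(-r_1,-r_0)$, while every isoradial pair belongs to an explicit continuum of solutions; 2) an observer on a known Keplerian orbit, or on the ground, determines the orbit of every target; 3) for bounded orbits, the observability Gramian is singular precisely for isoradial pairs; 4) a collision-free constellation with connected links has infinitely many solutions precisely when its members are rotations of one motion about a common axis and its graph is bipartite. No genericity assumption is made, and the measurement arc may be arbitrarily short.

Our proofs do not reconstruct the range. They remove it with a cross product, and then split the resulting identity using the algebraic independence of Keplerian motions. The latter is deduced from a theorem of \cite{Ax1971}. Ax's theorem was previously applied to Kepler's equation in \cite[Corollary 5.13]{Jaoui2025}, where distinct solutions of a single equation are shown to be algebraically independent. Here the equations have different periods, eccentricities, epochs and conic types.

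\section{Background}

Section \ref{sec:kepler} recalls the parametrization of Keplerian motions, and section \ref{sec:algebra} collects the algebraic facts that we need. For a unit vector $u$, we write $R_u(\theta)$ for the rotation by $\theta$ about $u$, $\Sigma_u=I-2uu\tp$ for the reflection in $u^\perp$, and $\Pi_u=I-uu\tp$. Dot and cross products are extended bilinearly to complex vectors.

\subsection{Keplerian Motions}\label{sec:kepler}

The gravitational parameter is assumed known and is normalized to one. A \emph{motion} is a solution $r:\R\to\R^3$ of
\begin{equation}\label{eq:kepler}
\ddot r=-r/\rho^3,\qquad \rho=\|r\|,\qquad r\times\dot r\neq0 .
\end{equation}
Motions are real analytic, so a polynomial identity between motions that holds on an interval holds on $\R$.

Every motion can be written as $r=Q\xi$, where $Q\in\R^{3\times2}$ is constant, $Q\tp Q=I$, and $\xi=(x,y)$ has one of the following forms, with $a>0$ and $n=a^{-3/2}$.
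\begin{itemize}
\item \emph{Circle:} $\xi=a(\cos nt,\sin nt)$. We set $\zeta=\exp(\ii nt)$.
\item \emph{Ellipse} ($0<e<1$): $\xi=a(\cos E-e,\sqrt{1-e^2}\sin E)$ and $n(t-\tau)=E-e\sin E$. We set $\zeta=\exp(\ii E)$.
\item \emph{Hyperbola} ($e>1$): $\xi=a(e-\cosh H,\sqrt{e^2-1}\sinh H)$ and $n(t-\tau)=e\sinh H-H$. We set $\zeta=\exp H$.
\item \emph{Parabola:} $\xi=a(1-\zeta^2,2\zeta)$ and $n(t-\tau)=\sqrt2\,(\zeta+\zeta^3/3)$.
\end{itemize}
We call $\zeta$ the \emph{uniformizer}. The complex span of $1,x,y$ is that of $1,\zeta,\zeta^2$ for a parabola, and that of $1,\zeta,\zeta^{-1}$ otherwise.

We write $r\sim s$ if $r$ and $s$ are isoradial, that is, if $\|r(t)\|=\|s(t)\|$ for all $t$. The equivalence classes are simply called \emph{classes}.

\begin{lem}\label{lem:class}
If $r\sim s$, then $s=Rr$ for a unique $R\in SO(3)$.
\end{lem}
\textbf{Proof:} We have $r\cdot\dot r=\rho\dot\rho$ and $\|\dot r\|^2=\frac{d^2}{dt^2}(\rho^2/2)+1/\rho$. Hence $(r,\dot r)$ and $(s,\dot s)$ have the same Gram matrix. Since $r$ and $\dot r$ are independent, exactly one rotation maps the first pair to the second at $t=0$. It does so at all times by uniqueness of solutions of (\ref{eq:kepler}). \done

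All members of a class can therefore be described with the same $\xi$ and $\zeta$. We fix one choice for each class.

\subsection{Function Fields and Trigonometric Polynomials}\label{sec:algebra}

All fields below consist of germs of meromorphic functions of $t$ at a fixed real time. We use the following case of \cite[Theorem 3]{Ax1971}.

\noindent\textbf{Ax's theorem.} \emph{Let $f_1,\dots,f_q$, $q\ge1$, be holomorphic germs that are linearly independent over $\mathbb{Q}$ modulo constants. Then $\C(f_1,\dots,f_q,\exp f_1,\dots,\exp f_q)$ has transcendence degree at least $q+1$ over $\C$.}

Two fields $K,F\supset\C(t)$ are \emph{linearly disjoint} if multiplication is injective on $K\otimes_{\C(t)}F$. Elements of one field that are linearly independent over $\C(t)$ then remain so over the other. Moreover, a $\C(t)$-linear functional on one field extends to the ring generated by both, linearly over the other field. We apply such functionals to vectors entrywise.

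Let $\T$ be the ring of real-valued finite sums $f=\sum_\omega f[\omega]\exp(\ii\omega t)$ with $\omega\in\R$. The \emph{frequencies} of a scalar or vector $f$ of this form are the $\omega$ with $f[\omega]\neq0$, and $\deg f$ is the largest of them. For nonzero $\lambda\in\T$ and nonzero $f$ we have $\deg(\lambda f)=\deg\lambda+\deg f$. In particular, a factor in $\T$ of a nonzero constant is constant.

\section{Orbit Determination Using Line-of-Sight Measurements}

Sections \ref{sec:model} and \ref{sec:problem} describe the measurements and the problem, and section \ref{sec:indep} proves the independence theorem. It is applied to two unknown orbits in section \ref{sec:pair} and to a known observer in section \ref{sec:known}. Sections \ref{sec:gramian} and \ref{sec:const} treat the observability Gramian and constellations. Finally, section \ref{sec:samples} considers sampled and noisy data.

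\subsection{Measurement Model}\label{sec:model}

Let $J$ be a compact time interval of positive length. A \emph{pair} $(r_0,r_1)$ consists of two motions with $r_0(t)\neq r_1(t)$ on $J$. Its output is the inertial line of sight
\begin{equation}
\ell(t)=d(t)/\|d(t)\|,\qquad d=r_1-r_0,\qquad t\in J .
\end{equation}
The \emph{reversed} pair $(-r_1,-r_0)$ always has the same output. We speak of a \emph{mirror pair} if $r_1=\Sigma_vr_0$ for some unit vector $v$.

\begin{lem}\label{lem:pairs}
Let $r_0\neq r_1$ be motions.
\begin{enumerate}[(a)]
\item If $d$ is always parallel to a fixed unit vector $v$, then $r_1=\Sigma_vr_0$.
\item If $r_0\sim r_1$, there are a unit vector $u$, an angle $\theta\in(0,\pi)$ and a motion $m$ such that
\begin{equation}\label{eq:mid}
\begin{gathered}
r_0=R_u(-\theta)m,\qquad r_1=R_u(\theta)m,\\
d=2\sin\theta\;u\times m .
\end{gathered}
\end{equation}
Unless $r_1$ is a mirror image of $r_0$, the vector $d$ never vanishes and its values span $u^\perp$.
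\end{enumerate}
\end{lem}
\textbf{Proof:} (a) The function $w=\Pi_vr_0=\Pi_vr_1$ is not identically zero, and $\ddot w=-w/\rho_0^3=-w/\rho_1^3$. Thus $\rho_0=\rho_1$. By analyticity $v\cdot r_1=\pm v\cdot r_0$ with a fixed sign, which is negative because $r_0\neq r_1$.

(b) By Lemma \ref{lem:class}, $r_1=R_u(2\theta)r_0$. Take $m=R_u(\theta)r_0$. If $u$ lies in the plane of $m$, then $d$ is normal to that plane and (a) applies. Otherwise, the cross product with $u$ maps that plane bijectively onto $u^\perp$. \done

The line $\R u$ in (\ref{eq:mid}) is uniquely determined, and we call it the \emph{axis} of the pair.

\subsection{Problem Formulation}\label{sec:problem}

Two pairs are \emph{indistinguishable} if they have the same output on $J$. Our first objective is to find all pairs that are indistinguishable from a given one.

The second objective concerns the linearized problem. Let $X\in\R^{12}$ collect the initial positions and velocities, and define the observability Gramian
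\begin{equation}
W=\int_J\Big(\frac{\partial\ell}{\partial X}\Big)\tp\frac{\partial\ell}{\partial X}\,dt .
\end{equation}
Let $W_1$ be its $6\times6$ diagonal block associated with $r_1$, which is the Gramian when $r_0$ is known. We wish to find all pairs of bounded motions for which $W$ or $W_1$ is singular. Cartesian states are used so that the coordinate singularities of orbital elements play no role.

The third objective concerns a \emph{constellation} of distinct motions $r_1,\dots,r_N$, $N\ge3$, in which the line of sight is measured along the edges (\emph{links}) of a graph $\mathcal G$. A \emph{solution} is a family of motions $s_1,\dots,s_N$ with the same output on every link. For this problem only, we need the following assumption.

\begin{assum}\label{ass:graph}
The graph $\mathcal G$ is connected, and every link is a pair that is not a mirror pair.
\end{assum}

The direction of a motion sweeps an angle greater than $\pi$, so every motion meets every plane through the origin. The members of a mirror pair therefore collide at some time. Hence a connected constellation that is free of collisions satisfies Assumption \ref{ass:graph}.

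\subsection{Independence of Keplerian Motions}\label{sec:indep}

\begin{thm}\label{thm:indep}
Let $\zeta_1,\dots,\zeta_k$ be the uniformizers of distinct noncircular classes, and let $\omega_1,\dots,\omega_p\in\R$. Let $F_j$ be the field generated over $\C$ by $t$, all $\exp(\ii\omega_lt)$, and all $\zeta_l$ with $l\neq j$. If class $j$ is elliptic or hyperbolic, then $\zeta_j$ is transcendental over $F_j$. If it is parabolic, then $\zeta_j$ has degree three over $F_j$.
\end{thm}
\textbf{Proof:} We may replace the $\omega_l$ by a basis of the additive group that they generate. Suppose first that no class is parabolic, and that $k\ge1$. Put $\eta_j=\ii E_j$, $\nu_j=\ii n_j$ for an ellipse, and $\eta_j=H_j$, $\nu_j=-n_j$ for a hyperbola. In both cases $\zeta_j=\exp\eta_j$ and
\begin{equation}\label{eq:unif}
\eta_j=\nu_j(t-\tau_j)+\frac{e_j}{2}\big(\zeta_j-\zeta_j^{-1}\big),\quad
|\dot\eta_j|=\frac{a_j^{-1/2}}{\rho_j}.
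\end{equation}

Consider the additive group generated, modulo constants, by the $\eta_j$ and the $\ii\omega_lt$. It is finitely generated and torsion free. Let $f_1,\dots,f_q$ represent a basis, and put $w_h=\exp f_h$. Each $\zeta_j$ is a constant multiple of a nontrivial Laurent monomial in the $w_h$. Each $f_h$ is, up to a constant, an integer combination of the generators, so it belongs to $\C(t,w_1,\dots,w_q)$ by (\ref{eq:unif}). Ax's theorem now shows that $t,w_1,\dots,w_q$ are algebraically independent. In particular, distinct Laurent monomials in the $w_h$ are linearly independent over $\C(t)$.

Suppose that $\sum_jc_j\eta_j+ct$ is constant, where $c,c_j\in\C$ and, say, $c_1\neq0$. By (\ref{eq:unif}),
\[
\textstyle\sum_jc_je_j(\zeta_j-\zeta_j^{-1})\in\C[t].
\]
The monomial $\zeta_1$ must cancel against another one, so $\eta_j\mp\eta_1$ is constant for some $j\neq1$. Substituting (\ref{eq:unif}) in this last relation and comparing the coefficients of the trivial monomial gives $\nu_j=\pm\nu_1$, whence $a_j=a_1$. Since also $|\dot\eta_j|=|\dot\eta_1|$, we obtain $\rho_j=\rho_1$. This is impossible for distinct classes.

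The $\eta_j$ and the $\ii\omega_lt$ therefore form a basis of the group. Applying the preceding argument to this basis shows that $t$, the $\zeta_j$ and the $\exp(\ii\omega_lt)$ are algebraically independent. For $k=0$ this is the familiar independence of $t$ and exponentials.

Now allow parabolic classes. Their uniformizers are algebraic over $\C(t)$, so adjoining them does not affect the transcendence statement. Let class $j$ be parabolic, and let $L$ be the field generated by $t$ and the other parabolic uniformizers. For any root $Z$ of
\[
\sqrt2\,(Z+Z^3/3)=n_j(t-\tau_j),
\]
the extension $\C(Z)/\C(t)$ is ramified over exactly two finite points, $t=\tau_j\pm2\sqrt2\,\ii/(3n_j)$. These points determine the class. Hence $L/\C(t)$, being a compositum of extensions that are unramified over them, is unramified over them, and the cubic has no root in $L$. It has no root in $F_j$ either, because $F_j/L$ is purely transcendental. The cubic is thus irreducible over $F_j$. \done

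We shall use Theorem \ref{thm:indep} in the following form.

\begin{lem}\label{lem:sep}
For every class, $1,x,y$ are linearly independent over $\C(t)$. Fix a noncircular class, let $K=\C(t,\zeta)$, and let $F$ be generated by $t$, finitely many exponentials $\exp(\ii\omega t)$, and the uniformizers of finitely many other classes.
\begin{enumerate}[(a)]
\item $K$ and $F$ are linearly disjoint.
\item If $r$ is in the fixed class and both $v$ and $r\times v$ lie in $F^3$, then $v=0$. The same is true if $r$ is circular and both $v$ and $r\times v$ lie in $K^3$.
\item For the fixed class, if $g$ is a real quadratic form and $g(x,y)\in\C(t)$, then $g=0$.
\end{enumerate}
\end{lem}
\textbf{Proof:} The first statement and (a) follow from Theorem \ref{thm:indep}. For (b), write $r=xq_1+yq_2$, where $q_1,q_2$ are the columns of $Q$. By (a), the functions $1,x,y$ are linearly independent over the field containing the entries of $v$ and $r\times v$. Thus $q_1\times v=q_2\times v=0$, and $v=0$.

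For (c), consider first an ellipse or a hyperbola. Then $g(x,y)$ is a Laurent polynomial in $\zeta$ with constant coefficients, so it equals a constant $c$. Hence $g-c$ is a multiple of the irreducible polynomial $x^2+y^2-(p-ex)^2$ defining the conic, where $p=a|1-e^2|$. This polynomial has the nonzero linear term $2epx$, so $g=0$.

For a parabola, $g(x,y)$ is a polynomial in $\zeta$ of degree at most four. If it is rational in $t$, it has no finite pole and equals $c_0+c_1(\zeta+\zeta^3/3)$. The coefficients of $\zeta^4$ and $\zeta^2$ show that $g$ is a multiple of $xy=2a^2(\zeta-\zeta^3)$. Those of $\zeta$ and $\zeta^3$ then show that this multiple is zero. \done

\subsection{Two Unknown Orbits}\label{sec:pair}

Equal lines of sight imply that two relative position vectors have zero cross product. We first solve this equation, in which the ranges no longer appear as separate unknowns.

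\begin{prop}\label{prop:par}
Let $r_0\not\sim r_1$ and $s_0\neq s_1$ be motions such that
\begin{equation}\label{eq:par}
(r_1-r_0)\times(s_1-s_0)=0 .
\end{equation}
Then $(s_0,s_1)=\pm(r_0,r_1)$ or $(s_0,s_1)=\pm(r_1,r_0)$.
\end{prop}
\textbf{Proof:} Put $d=r_1-r_0$ and $d'=s_1-s_0$. We sort the four labelled motions into \emph{blocks}: one for each noncircular class that occurs, and one for all the circular motions together.

No block has a single member. Indeed, if $r_0$ is noncircular and alone in its block, then $r_0\times d'=r_1\times d'$, and Lemma \ref{lem:sep}(b) gives $d'=0$. The other three motions are handled in the same way. If the circular block has a single member, the remaining three motions must then form one class, and the second part of Lemma \ref{lem:sep}(b) gives $d=0$ or $d'=0$. Three cases remain.

\emph{Case 1: the blocks are $\{r_0,r_1\}$ and $\{s_0,s_1\}$.} Since $r_0\not\sim r_1$, the first block is the circular one. Thus $d'=xq_1+yq_2$ for a noncircular $\xi=(x,y)$ and constant real vectors $q_1,q_2$, not both zero. By Lemma \ref{lem:sep}(a), (\ref{eq:par}) implies $d\times q_1=d\times q_2=0$. Lemma \ref{lem:pairs}(a) then gives $r_0\sim r_1$, a contradiction.

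\emph{Case 2: there are two blocks, each containing one $r_j$ and one $s_k$.} The statement is unchanged if we exchange $r_0$ with $r_1$, or $s_0$ with $s_1$. We may therefore assume that $r_0,s_0$ belong to a noncircular class with field $K$, and that $r_1,s_1\in F^3$, as in Lemma \ref{lem:sep}. Equation (\ref{eq:par}) reads
\begin{equation}\label{eq:expand}
r_0\times s_0+r_1\times s_1-r_1\times s_0-r_0\times s_1=0 .
\end{equation}
The $\C(t)$-span of the entries of $r_1$ and $s_1$ does not contain $1$. This follows from Lemma \ref{lem:sep} if they form a class, and from the linear independence of exponentials if they are circular. Choose a $\C(t)$-linear functional $\chi$ on $F$ that vanishes on this span and has $\chi(1)=1$. Extending $\chi$ linearly over $K$ and applying it to (\ref{eq:expand}) yields
\[
r_0\times s_0=-\chi(r_1\times s_1)\in\C(t)^3 .
\]
The entries of $r_0\times s_0$ are real quadratic forms in $\xi$, so they vanish by Lemma \ref{lem:sep}(c). As $r_0\sim s_0$, we get $s_0=\epsilon r_0$ with a constant $\epsilon=\pm1$. Now (\ref{eq:expand}) becomes
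\[
r_0\times(\epsilon r_1-s_1)=-r_1\times s_1\in F^3,
\]
and Lemma \ref{lem:sep}(b) gives $s_1=\epsilon r_1$.

\emph{Case 3: there is one block.} Then all four motions are circular. The vector
\begin{equation}\label{eq:b}
b=(r_1+r_0)/(\rho_1^2-\rho_0^2)\in\T^3
\end{equation}
satisfies $b\cdot d=1$. Hence $d'=\lambda d$ with $\lambda=b\cdot d'\in\T$.

There is also $b'\in\T^3$ with $b'\cdot d'=1$. If $s_0\not\sim s_1$, it is given by the analogue of (\ref{eq:b}). If $s_0\sim s_1$, then $d'=D\xi$ with $\|\xi\|$ constant. The matrix $D$ has rank two, since otherwise $d$ would be parallel to a fixed vector, contrary to Lemma \ref{lem:pairs}(a). We take $b'=D(D\tp D)^{-1}\xi/\|\xi\|^2$.

It follows that $\lambda\,(b'\cdot d)=1$, so $\lambda$ is a nonzero constant. The motions $r_0$ and $r_1$ have different positive frequencies. Comparing frequencies in $s_1-s_0=\lambda r_1-\lambda r_0$ gives $\{s_1,-s_0\}=\{\lambda r_1,-\lambda r_0\}$. Circular motions with equal frequencies have equal radii, so $\lambda=\pm1$. \done

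\begin{thm}\label{thm:pair}
The pairs that are indistinguishable from a given pair $(r_0,r_1)$ are exactly the following.
\begin{enumerate}[(a)]
\item If $r_0\not\sim r_1$: the pairs $(r_0,r_1)$ and $(-r_1,-r_0)$.
\item If $r_0\sim r_1$ and the pair is not a mirror pair: with $u$ and $m$ as in (\ref{eq:mid}), the pairs
\begin{equation}\label{eq:family}
\big(R_u(-\varphi)m',\,R_u(\varphi)m'\big),
\end{equation}
where $0<\varphi<\pi$ and $m'\in\{m,\Sigma_um\}$.
\item For a mirror pair, whose output is a constant vector $v$: the pairs $(s,\Sigma_vs)$, where $s$ is any motion with $v\cdot s<0$ on $J$.
\end{enumerate}
\end{thm}
\textbf{Proof:} Part (a) follows from Proposition \ref{prop:par}, since the other two candidates have output $-\ell$. Part (c) follows from Lemma \ref{lem:pairs}(a) and $\Sigma_vs-s=-2(v\cdot s)v$.

In (b), the pairs (\ref{eq:family}) have relative position $2\sin\varphi\;u\times m$, and hence the required output. Conversely, let $(s_0,s_1)$ have this output, so that $d'=s_1-s_0=\lambda(t)d$ on $J$ with $\lambda>0$. By (a) and (c), the pair $(s_0,s_1)$ is isoradial and is not a mirror pair. Write $\rho=\|r_0\|$ and $\rho'=\|s_0\|$. Then
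\[
\ddot d=-d/\rho^3,\qquad \ddot d'=-d'/\rho'^3 .
\]
Thus $d\times\dot d$ and $d'\times\dot d'=\lambda^2d\times\dot d$ are constant. They are nonzero because $d$ and $d'$ do not keep a fixed direction. So $\lambda$ is constant, and $\rho'=\rho$.

The values of $d$ and $d'$ span the same plane, so the two pairs have the same axis. Hence $(s_0,s_1)$ has the form (\ref{eq:family}) for some $\varphi\in(0,\pi)$ and some motion $m'\sim m$. Moreover, $\Pi_um'=\kappa\Pi_um$ for a constant $\kappa>0$. Writing $m=Q\xi$ and $m'=Q'\xi$, we get $\Pi_uQ'=\kappa\Pi_uQ$. Both $\Pi_uQ$ and $\Pi_uQ'$ have operator norm one, because every plane through the origin contains a line in $u^\perp$. Therefore $\kappa=1$, and $u\cdot m'=\pm u\cdot m$ with a fixed sign. \done

\subsection{Known Observer}\label{sec:known}

For an observer with known position $o(t)$, the output of a motion $r$ that avoids $o$ on $J$ is $(r-o)/\|r-o\|$.

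\begin{thm}\label{thm:known}
Three distinct motions cannot be collinear throughout $J$. Furthermore:
\begin{enumerate}[(a)]
\item For an arbitrary function $o:J\to\R^3$, at most two motions have a given output.
\item If $o$ is a motion, at most one motion has a given output.
\item If $o(t)=R_u(\omega t)o_0$ is a station on a uniformly rotating planet, at most one motion with $\|r\|>\|o_0\|$ on $J$ has a given output.
\end{enumerate}
\end{thm}
\textbf{Proof:} Let $r_0,r_1,r_2$ be distinct and collinear. They cannot all be isoradial, because a line meets a sphere in at most two points. Label them so that $r_0\not\sim r_1$, and apply Proposition \ref{prop:par} with $(s_0,s_1)=(r_0,r_2)$. The only possibility is $r_2=r_1$, a contradiction. Parts (a) and (b) follow.

For (c), suppose that $r\neq s$ have the same output. A ray from an interior point meets a sphere only once, so $r\not\sim s$. If $r$ is noncircular, then $r\times(s-o)=o\times(s-o)$ and Lemma \ref{lem:sep}(b) give $s=o$, which is excluded. By symmetry, both motions are circular. As in (\ref{eq:b}), we then have $o-s=\lambda(r-s)$ with $\lambda\in\T$. Consequently
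\[
\lambda\big(2s\cdot(r-s)+\lambda\|r-s\|^2\big)=\|o\|^2-\|s\|^2 .
\]
The right side is a nonzero constant, so $\lambda$ is constant. It differs from $0$ and $1$ because $o\neq s$ and $o\neq r$. Then $o=\lambda r+(1-\lambda)s$ has two positive frequencies, which is false. \done

\subsection{Observability Gramian}\label{sec:gramian}

A \emph{variation} of a motion $r$ is a solution of
\begin{equation}\label{eq:var}
\delta\ddot r=-\delta r/\rho^3+3(r\cdot\delta r)\,r/\rho^5 .
\end{equation}
Since $\delta\ell=\Pi_\ell\,\delta d/\|d\|$, the kernel of $W$ consists of the initial states of variations satisfying
\begin{equation}\label{eq:lin}
(\delta r_1-\delta r_0)\times(r_1-r_0)=0 .
\end{equation}
The kernel of $W_1$ is obtained by also requiring $\delta r_0=0$.

A circular motion can be written as $r=A\zeta+\bar A\zeta^{-1}$, where $A\in\C^3$, $A\cdot A=0$ and $A\cdot\bar A>0$. Substitution in (\ref{eq:var}) gives the variations
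\begin{equation}\label{eq:circvar}
\delta r=\Omega\times r+\alpha(2r-3t\dot r)+2\,\mathrm{Re}\big(cA\zeta^2-3c\bar A\big),
\end{equation}
with $\Omega\in\R^3$, $\alpha\in\R$ and $c\in\C$. They form a space of dimension six, so there are no others.

\begin{lem}\label{lem:var}
Let $\delta r$ be a variation of a bounded motion. It grows at most linearly in $t$, and its entries lie in $\C(t,\zeta)$. If they lie in the $\C(t)$-span of $1,x,y$, then they lie in the $\C(t)$-span of $x,y$. In that case, if the motion is not circular, $\delta r=\Omega\times r$ for a constant $\Omega$.
\end{lem}
\textbf{Proof:} For a circle this follows from (\ref{eq:circvar}), since the last hypothesis forces $c=0$. For an ellipse, $(Q,a,e,\tau)$ are local coordinates on the space of motions, and hence
\begin{align*}
\delta r&=\Omega\times r+Q\big(\partial_a\xi\,\delta a+\partial_e\xi\,\delta e+\partial_E\xi\,\delta E\big),\\
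\delta E&=\frac{\delta e\,\sin E+(t-\tau)\,\delta n-n\,\delta\tau}{1-e\cos E}.
\end{align*}
This proves the first two assertions. The three partial derivatives of $\xi$ are Laurent polynomials in $\zeta$, which is transcendental over $\C(t)$. The denominator vanishes at two values of $\zeta$. At these values $\sin E=\pm\ii\sqrt{1-e^2}/e$, and $\partial_E\xi\neq0$. If $\delta r$ is a Laurent polynomial in $\zeta$ over $\C(t)$, the numerator must vanish at both, identically in $t$. Thus $\delta e=\delta n=\delta\tau=0$, and also $\delta a=0$. \done

\begin{thm}\label{thm:gram}
For a pair of bounded motions, $W$ is singular if and only if $r_0\sim r_1$. The matrix $W_1$ is never singular.
\end{thm}
\textbf{Proof:} If $r_0\sim r_1$, then $\delta r_0=-u\times r_0$ and $\delta r_1=u\times r_1$ give $\delta d=2\cos\theta\;u\times m$. This is a nonzero solution of (\ref{eq:lin}), so $W$ is singular. We next show that (\ref{eq:lin}) has only the zero solution when $r_0\not\sim r_1$, and then consider $W_1$.

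\emph{Step 1: one motion, say $r_0$, is not circular.} Let $K=\C(t,\zeta_0)$ and $F=\C(t,\zeta_1)$, and let $U_j$ be the $\C(t)$-span of $1,x_j,y_j$. Equation (\ref{eq:lin}) reads
\begin{equation}\label{eq:linexp}
\delta r_0\times r_0+\delta r_1\times r_1-\delta r_0\times r_1-\delta r_1\times r_0=0 .
\end{equation}
Let $\psi$ be any $\C(t)$-linear functional on $K$ that vanishes on $U_0$. Extending it linearly over $F$ and applying it to (\ref{eq:linexp}) gives
\[
\psi(\delta r_0)\times r_1=\psi(\delta r_0\times r_0)\in\C(t)^3 .
\]
Since $1,x_1,y_1$ are independent over $\C(t)$, we get $\psi(\delta r_0)=0$. Hence $\delta r_0\in U_0^3$, and in the same way $\delta r_1\in U_1^3$. By Lemma \ref{lem:var}, $\delta r_0=\Omega\times r_0$, and the entries of $\delta r_1$ lie in the $\C(t)$-span of $x_1,y_1$.

Now apply to (\ref{eq:linexp}) a functional $\chi$ on $F$ with $\chi(1)=1$ and $\chi(x_1)=\chi(y_1)=0$. We find $(\Omega\times r_0)\times r_0\in\C(t)^3$, and this vector vanishes by Lemma \ref{lem:sep}(c). So $\delta r_0$ is both parallel and orthogonal to $r_0$, and is zero. Then $r_0\times\delta r_1=r_1\times\delta r_1$, and $\delta r_1=0$ by Lemma \ref{lem:sep}(b).

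\emph{Step 2: both motions are circular, with $n_1>n_0$.} By (\ref{eq:b}) and (\ref{eq:circvar}), $\delta d=(\lambda+t\lambda')d$ for some $\lambda,\lambda'\in\T$. The terms containing $t$ give $\lambda'd=3\alpha_0\dot r_0-3\alpha_1\dot r_1$. Comparing degrees shows that $\lambda'$ is constant, and then $\lambda'r_j=-3\alpha_j\dot r_j$. Hence $\lambda'=\alpha_0=\alpha_1=0$, and
\begin{equation}\label{eq:freq}
\lambda\,(r_1-r_0)=\delta r_1-\delta r_0 .
\end{equation}
The frequencies on the right are among $0$, $\pm n_j$ and $\pm2n_j$.

Suppose that $\beta=\deg\lambda>0$. The top frequency on the left is $n_1+\beta$, so it equals $2n_0$ or $2n_1$. In the first case, its coefficient gives $\lambda[\beta]A_1=-c_0A_0$. In the second case $\beta=n_1$, and the frequency $n_0+n_1$, which is absent on the right, gives $\lambda[n_0]A_1=\lambda[\beta]A_0$. In both cases $A_0$ and $A_1$ are parallel.

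Take the dot product of (\ref{eq:freq}) with $\bar A_1$. Since $\bar A_j\cdot\bar A_1=0$ and $(\Omega_j\times\bar A_j)\cdot\bar A_1=0$, only the frequencies $0$, $n_j$ and $2n_j$ can remain on the right. The left side becomes $\lambda(\gamma_1\zeta_1-\gamma_0\zeta_0)$ with $\gamma_j=A_j\cdot\bar A_1\neq0$. Its lowest frequency is $n_0-\beta$. This is smaller than $n_0$, and it is nonzero because $\beta$ is $2n_0-n_1$ or $n_1$. We have reached a contradiction.

So $\lambda$ is constant. The frequency $2n_1$ in (\ref{eq:freq}) gives $c_1=0$, and the frequency $0$ then gives $c_0=0$. What remains is $\lambda r_j=\Omega_j\times r_j$, so both sides vanish and $\delta r_0=\delta r_1=0$.

\emph{Step 3: the matrix $W_1$.} By Steps 1 and 2, it suffices to consider $r_0\sim r_1$. Suppose that $\delta r_1=\lambda d$ on $J$, with $\lambda\not\equiv0$. Using $\ddot d=-d/\rho^3$ and $r_1\cdot d=\|d\|^2/2$ in (\ref{eq:var}), we obtain
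\begin{equation}\label{eq:lam}
\ddot\lambda\,d+2\dot\lambda\,\dot d=\frac{3\lambda\|d\|^2}{2\rho^5}\,r_1 .
\end{equation}
The left side is orthogonal to the axis $u$. Thus $r_1$, and with it $r_0$, lies in $u^\perp$.

Identify this plane with $\C$. Then $d=gr_1$ for a constant $g\neq0$, so $\|d\|$ is bounded away from zero, and $\lambda$ and (\ref{eq:lam}) extend to all $t\in\R$. Let $h=\rho^2\,\mathrm{Im}(\dot r_1/r_1)\neq0$ be the angular momentum. Dividing (\ref{eq:lam}) by $gr_1$ gives
\[
\ddot\lambda+2\dot\lambda\,\dot r_1/r_1=3\bar g\lambda/(2\rho^3).
\]
The imaginary part is $\dot\lambda=\kappa\lambda/\rho$, with $\kappa=-3\,\mathrm{Im}(g)/(4h)$. Since $\rho$ is bounded and $\lambda$ grows at most linearly in both time directions, $\kappa=0$. Hence $\lambda$ is constant, and (\ref{eq:lam}) forces $\lambda=0$, a contradiction. \done

\subsection{Constellations}\label{sec:const}

With three or more satellites, the reversal symmetry usually disappears. The remaining ambiguities depend on the axes of the links.

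\begin{thm}\label{thm:const}
Let Assumption \ref{ass:graph} hold.
\begin{enumerate}[(a)]
\item If the motions are not all isoradial, the solution is unique.
\item If they are all isoradial and the links do not all have the same axis, there are at most three solutions. The solution is unique if some satellite has three links with distinct axes, or two links with distinct axes of which one is normal to its orbital plane.
\item Suppose that they are all isoradial and all links have the axis $\R u$. If $\mathcal G$ is bipartite, there is a continuum of solutions. Otherwise the only solutions are $(r_j)$ and $(\Sigma_ur_j)$.
\end{enumerate}
\end{thm}
\textbf{Proof:} By Theorem \ref{thm:known}(b) and connectedness, two solutions that agree at one vertex coincide.

(a) Some link $\{i,j\}$ has $r_i\not\sim r_j$. As $N\ge3$, one of its ends, say $j$, has a neighbor $k\neq i$. If $s_j\neq r_j$, Theorem \ref{thm:pair}(a) gives $s_j=-r_i$. If $r_j\not\sim r_k$, it also gives $s_j=-r_k$, although $r_i\neq r_k$. If $r_j\sim r_k$, Theorem \ref{thm:pair}(b) gives $s_j\sim r_j$, although $r_i\not\sim r_j$. Hence $s_j=r_j$.

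In the remaining cases, Theorem \ref{thm:pair}(b) shows that on a link $\{j,k\}$ with axis $\R u$,
\begin{equation}\label{eq:G}
s_j=Gr_j,\quad s_k=G^{-1}r_k,\quad G=\Sigma R_u(\beta),
\end{equation}
where $\Sigma\in\{I,\Sigma_u\}$ and $\beta=\theta-\varphi\in(-\pi,\pi)$. Because $\Sigma_u=-R_u(\pi)$, either $G$ or $-G$ is a rotation about $u$, and $G\neq-I$.

(b) By connectedness, some vertex $j$ has two links with distinct axes $\R u$ and $\R u'$. Let $G$ and $G'$ be their matrices in (\ref{eq:G}), so that $Gr_j=G'r_j$. Orthogonal matrices with equal determinants that agree on a plane are equal. If $\det G=\det G'$, we therefore have $G=G'=I$, and the solution is $(r_j)$.

Among three links, two have equal determinants. If $u$ is normal to the plane of $r_j$, then $\Sigma$ in (\ref{eq:G}) can be chosen freely, so the determinants can be made equal. This proves the uniqueness statements.

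Finally, consider two solutions with matrices $(G_1,G_1')$ and $(G_2,G_2')$ and the same pair of determinants. Then $G_2G_1^{-1}$ and $G_2'G_1'^{-1}$ are rotations about $u$ and $u'$ that agree on the motion $G_1r_j$. Both are the identity, so the solutions coincide. Each of the two pairs of opposite determinants thus contributes at most one solution.

(c) If $\mathcal G$ is bipartite, rotate one vertex class by $R_u(\beta)$ and the other by $R_u(-\beta)$. By (\ref{eq:family}), this gives a solution for all small $\beta$. In general, (\ref{eq:G}) shows that $\Pi_us_j=R_u(\beta_j)\Pi_ur_j$ for a unique $\beta_j\in(-\pi,\pi)$, with $\beta_k=-\beta_j$ on each link. On an odd cycle this forces $\beta_j=0$, so $s_j\in\{r_j,\Sigma_ur_j\}$ there. Both choices extend to solutions, since all relative positions are orthogonal to $u$, and the extensions are unique. \done

\subsection{Sampled and Noisy Measurements}\label{sec:samples}

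The previous results carry over to finitely many measurements through the dimension count of \cite{Sontag2002}, which we repeat for completeness. We write $\ell_X$ for the output of the pair with state $X$, and $X^*$ for the state of the reversed pair.

\begin{cor}
\begin{enumerate}[(a)]
\item For almost every choice of $25$ times in $J$, any two pairs whose outputs agree at these times are indistinguishable. For a given observer as in Theorem \ref{thm:known}(b) or (c), almost every choice of $13$ times distinguishes all the motions admitted there.
\item For every compact set $\mathcal K$ of states of bounded non-isoradial pairs, there is $C>0$ such that, for all $X,Y\in\mathcal K$,
\[
\min\{\|X-Y\|,\|X-Y^*\|\}\le C\|\ell_X-\ell_Y\|_{L^2(J)} .
\]
\end{enumerate}
\end{cor}
\textbf{Proof:} (a) On the open subset of $\R^{24}$ where $X$ and $Y$ describe distinguishable pairs, the analytic function $f=\|\ell_X(t)-\ell_Y(t)\|^2$ is not identically zero in $t$. At each zero, $\partial_t^kf=0\neq\partial_t^{k+1}f$ for some $k\ge0$. By the implicit function theorem, the zeros are covered by countably many smooth graphs $t=g(X,Y)$. The bad $25$-tuples thus lie in countably many smooth images of open subsets of $\R^{24}$, and form a null set. For a known observer, replace $24$ by $12$ and use Theorem \ref{thm:known}.

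(b) If the estimate fails, there are convergent sequences $X_k,Y_k\in\mathcal K$ along which the ratio of the $L^2$ norm to the minimum tends to zero. Their limits are indistinguishable. By Theorem \ref{thm:pair}(a), after replacing $Y_k$ by $Y_k^*$ if necessary, both tend to the same $X\in\mathcal K$. A limit point of $(X_k-Y_k)/\|X_k-Y_k\|$ is then a unit vector in the kernel of $W$ at $X$, contrary to Theorem \ref{thm:gram}. \done

\section{Examples}

We illustrate the theorems on some common geometries.

\emph{Leader and follower.} Let $r_1(t)=r_0(t+\Delta)$, where $r_0$ is bounded and $\Delta$ is not a multiple of its period. On a circle the pair is isoradial. The line of sight is parallel to the tangent at the midpoint of the arc between the satellites, and their separation cannot be recovered. On an ellipse of any positive eccentricity the pair is not isoradial. Both orbits are then determined up to reversal, and $W$ is nonsingular. If the leader's orbit is known, the follower's orbit is determined even in the circular case.

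\emph{Rings.} Place $N\ge3$ satellites on one circular orbit, moving in the same direction, and link each to its two neighbors. All axes are normal to the orbital plane, so $\Sigma_ur_j=r_j$. By Theorem \ref{thm:const}(c), the solution is unique for odd $N$. For even $N$, advancing every second satellite and delaying the others by the same small angle changes no measurement.

\emph{Walker constellations.} All satellites of a Walker constellation are isoradial, so none of its links determines its two orbits. Suppose that Assumption \ref{ass:graph} holds, and that one satellite is linked both to a satellite on its own orbit and to a satellite in another plane. The first axis is normal to its plane and the second is not. By Theorem \ref{thm:const}(b), the whole constellation is uniquely determined.

\emph{Sharpness for a known observer.} For any pair $(r,s)$, the observer $o=2r-s$ sees $r$ and $s$ in the same direction. The bound in Theorem \ref{thm:known}(a) is therefore attained. The condition of nonzero angular momentum is also needed, since bodies falling along one radial line remain collinear.

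\section{Conclusion}

The global observability of two Keplerian orbits from their inertial line of sight has been completely characterized. Apart from the reversal symmetry, equality of the two altitude histories is the only obstruction. For bounded orbits it is also the only cause of a singular Gramian. The obstruction disappears when the observer's orbit is known, and in a connected, collision-free constellation it leaves a continuum of solutions only for a bipartite graph with a common axis. These results concern point-mass gravity with a known gravitational parameter and instantaneous measurements. They do not address perturbed gravity fields, or the size of the stability constant near isoradial pairs.

\end{document}
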